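\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\ep{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[The critical order for time-fractional equations]{The critical order for time-fractional equations with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the orders $\alpha\in(0,2)$ for which the equations
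\[
\partial_t^\alpha u=Lu-\lambda u+f\quad\text{in }(0,T)\times\mathbb{R}^d
\]
with coefficients only measurable in time admit weighted mixed-norm estimates. The operator $L$ is nonlocal of order $\sigma\in(0,2)$, or of second order. For real symbols that vary in time by a factor of at most $\kappa>1$, there is a critical order $\alpha^*(\kappa)\in(1,2)$, independent of $d$, $\sigma$, and the integrability exponents. The estimates and unique solvability hold with all Muckenhoupt weights if $\alpha<\alpha^*(\kappa)$, and they fail if $\alpha\ge\alpha^*(\kappa)$. The critical order always exceeds the bound given by the $L_2$ perturbation argument, and
\[
\alpha^*(\kappa)-1\sim\frac{\log2}{\log\kappa}\quad(\kappa\to\infty),\qquad
2-\alpha^*(\kappa)\sim\frac{2(\kappa-1)}{\pi^2}\quad(\kappa\to1).
\]
We also treat nonsymmetric kernels, and second-order coefficients with small mean oscillation in $x$.
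\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
\partial_t^\alpha u=Lu-\lambda u+f\quad\text{in }(0,T)\times\bR^d
\end{equation}
with zero initial data, where $T\in(0,\infty]$, $\lambda\ge0$, and $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,2)$. The operator $L$ is either
\begin{equation}\label{op}
Lu(t,x)=\int_{\bR^d}\big(u(t,x+y)-u(t,x)-y^{(\sigma)}\cdot\nabla u(t,x)\big)K(t,y)\,dy,
\end{equation}
with $\sigma\in(0,2)$ and $y^{(\sigma)}=y(1_{\sigma>1}+1_{\sigma=1}1_{|y|\le1})$, or $L=a^{ij}(t)D_{ij}$, in which case we put $\sigma=2$. No regularity in $t$ is imposed. Equation \eqref{eq} describes subdiffusion when $\alpha<1$, and waves in viscoelastic media when $\alpha>1$.

For $\alpha\le1$, measurability in time is known to be enough for a Sobolev theory. Krylov \cite{K07} treated second-order parabolic equations whose coefficients are measurable in $t$ and of vanishing mean oscillation in $x$. Dong and Kim \cite{DK19,DK21} carried this theory over to $\alpha\in(0,1)$. For the operators \eqref{op} and $\alpha\in(0,1)$, Dong and Liu \cite{DL23} proved $L_p$ estimates, and Dong and Ryu \cite{DR26} recently proved weighted mixed-norm estimates with either order of integration. Partial Schauder estimates can be found in \cite{CR26}.

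For $\alpha\in(1,2)$, the corresponding results require some continuity in time. The coefficients are uniformly continuous in \cite{Z05}, piecewise continuous in $t$ in \cite{KKL17}, and constant in the weighted theory of \cite{HKP20}. Dong and Liu \cite{DL22} allowed small mean oscillation jointly in $(t,x)$. They pointed out that the method used for measurable coefficients breaks down, because $\int_0^t(\partial_t^\alpha u)|u|^{p-2}u\,ds$ has no sign. At $\alpha=2$, oscillation in time can destroy well-posedness even in $C^\infty$ \cite{CDS79}.

One is thus led to ask at which order the theory for time-measurable coefficients ends. There are two natural candidates: $\alpha=1$, beyond which the maximum principle is lost, and $\alpha=2$, where parabolicity is lost. We show that neither is the answer.

To describe the results, suppose that the symbol $-\psi(t,\xi)$ of $L$ is real, and that
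\begin{equation}\label{ratio}
\nu|\xi|^\sigma\le\psi(t,\xi)\le\kappa\,\psi(s,\xi)\quad\text{for all }t,s,\xi,
\end{equation}
where $\nu>0$ and $\kappa>1$. An example is $L=a^{ij}(t)D_{ij}$ with $|\xi|^2\le a^{ij}\xi_i\xi_j\le\kappa|\xi|^2$. Let $\alpha^*(\kappa)$ be the least $\alpha\in(1,2)$ for which the scalar equation
\begin{equation}\label{ode}
\partial_t^\alpha y+a(t)y=0\quad\text{on }\bR
\end{equation}
has a nonzero bounded solution for some measurable $a$ with values in $[1,\kappa]$. We prove that this number exists, and that the estimate
\[
\|\partial_t^\alpha u\|+\|(-\Delta)^{\sigma/2}u\|+\lambda\|u\|\le N\|f\|
\]
holds for all such operators if and only if $\alpha<\alpha^*(\kappa)$. Below the critical order, it holds in every mixed-norm space with Muckenhoupt weights. At and above the critical order, one coefficient taking only the values $1$ and $\kappa$ violates it for all $d$, $\sigma$, and all integrability exponents.

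We have no closed formula for $\alpha^*(\kappa)$, but we find its exact asymptotics at both ends. Plancherel's theorem and perturbation give an $L_2$ estimate for $\alpha<\alpha_0(\kappa)$, where $\alpha_0(\kappa)\in(1,2)$ is defined by
\begin{equation}\label{a0}
\sin\frac{\pi\alpha_0(\kappa)}2=\frac{\kappa-1}{\kappa+1}.
\end{equation}
This is the circle criterion of control theory \cite{Za66}. It is never sharp here, and the gap is large: as $\kappa\to\infty$,
\[
\alpha_0(\kappa)-1\sim\frac4{\pi\sqrt\kappa},\qquad\text{whereas}\qquad\alpha^*(\kappa)-1\sim\frac{\log2}{\log\kappa}.
\]
In other words, the admissible ellipticity ratio is exponentially large in $1/(\alpha-1)$.

The proof has three parts. First, the absence of bounded solutions of \eqref{ode} is turned into an integrable pointwise bound for the Green function of the scalar equation. Second, a random change of time transfers this bound to every lower order. Third, we freeze the frequency variable and dominate each Littlewood--Paley piece of $u$ by maximal functions of the corresponding piece of $f$. All weighted mixed-norm estimates then follow at once, without any positivity of $\partial_t^\alpha$.

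Several ingredients come from other settings. Conjugation by slowly varying weights and localization in frequency are standard devices in Wiener-type lemmas; see \cite{J90}. The change of time extends the subordination principle of \cite{B00} to nonautonomous equations, and is close in spirit to the randomization argument of Krylov and Priola \cite{KP17}. Kernels dominated by maximal functions were used for time-measurable parabolic problems in \cite{GV17}. The limit $\kappa\to1$ uses the classical worst-case switching for planar systems; see \cite{M06}. For coefficients depending on $x$, we follow the mean oscillation method of \cite{K07,DK21}.

Section \ref{s2} contains the assumptions and the theorems. The scalar equation is studied in Section \ref{s3}, and equation \eqref{eq} in Section \ref{s4}. Section \ref{s5} deals with coefficients depending on $x$, and Section \ref{s6} with the size of the critical order. Standard facts are gathered in Appendix \ref{sA}.

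We end with some notation. Functions are complex-valued unless stated otherwise, and solutions and data on $(0,T)$ are extended by zero. The average of $h$ over $Q$ is $(h)_Q$. The uncentered maximal operators in $t$ and in $x$ are $M_t$ and $M_x$. The symbol $\cM$ stands for a composition of a bounded number of them; like the constant $N$, it may change from line to line. Convolutions in one variable are written $*_t$ and $*_x$ when necessary. The spectrum of a function is the support of its Fourier transform in $x$. Finally, $\Delta_j$, $j\in\mathbb{Z}$, are the usual Littlewood--Paley projections in $x$, with symbols supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$.

\section{Main results}\label{s2}

The first assumption is an upper bound on the operator.

\begin{assumption}\label{upper}
There is $\Lambda>0$ such that one of the following holds.

(i) $\sigma\in(0,2)$, $L$ is given by \eqref{op}, and $K$ is measurable with $0\le K(t,y)\le(2-\sigma)\Lambda|y|^{-d-\sigma}$. If $\sigma=1$, then also $\int_{r_1\le|y|\le r_2}yK(t,y)\,dy=0$ for all $r_2>r_1>0$.

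(ii) $\sigma=2$, and $L=a^{ij}(t)D_{ij}$ with measurable $a^{ij}$ such that $|a^{ij}|\le\Lambda$.
\end{assumption}

Define $\psi$ by $Le^{i\xi\cdot x}=-\psi(t,\xi)e^{i\xi\cdot x}$. Then $|\psi|\le N|\xi|^\sigma$. From now on, $\Omega$ is a compact convex subset of $\{\Re z>0\}$ containing $1$.

\begin{assumption}[$\Omega$]\label{ell}
There is $\nu>0$ such that, for each $\xi\ne0$, we have $\psi(t,\xi)\in r(\xi)\Omega$ for all $t$, with some number $r(\xi)\ge\nu|\xi|^\sigma$.
\end{assumption}

For $\Omega=[1,\kappa]$, this is \eqref{ratio}.

Let $p,q\in(1,\infty)$, and let $\omega_1\in A_p(\bR)$ and $\omega_2\in A_q(\bR^d)$ be Muckenhoupt weights with characteristics at most $K_0$. We write $X=X(T)$ for either of the spaces
\[
L_p\big((0,T),\omega_1dt;L_q(\bR^d,\omega_2dx)\big),\qquad
L_q\big(\bR^d,\omega_2dx;L_p((0,T),\omega_1dt)\big).
\]
Put $I^\alpha h(t)=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}h(s)\,ds$.

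\begin{definition}
The space $\cH=\cH_X^{\alpha,\sigma}(T)$ consists of all $u\in X$ such that $(-\Delta)^{\sigma/2}u\in X$ and $u=I^\alpha h$ for some $h\in X$. We then write $\partial_t^\alpha u:=h$. It is a Banach space under the norm $\|u\|_X+\|\partial_t^\alpha u\|_X+\|(-\Delta)^{\sigma/2}u\|_X$.
\end{definition}

The identity $u=I^\alpha h$ encodes the condition $u(0)=0$, and also $u_t(0)=0$ if $\alpha>1$. Spatial operators are understood in the weak sense. Under Assumption \ref{upper},
\begin{equation}\label{bdd}
\|Lu\|_X\le N\|(-\Delta)^{\sigma/2}u\|_X.
\end{equation}
For $\sigma<2$, this is \cite[Proposition 4.1]{DJK23} combined with extrapolation; see \cite[Proposition 2.6]{DR26}. For $\sigma=2$, it follows from the boundedness of the Riesz transforms.

For $\alpha\in(1,2)$, let $g=g_\alpha$ be the function that vanishes for $t\le0$ and has the Laplace transform $(z^\alpha+1)^{-1}$. It is integrable by Lemma \ref{kernel}. A bounded function $y$ is called a solution of \eqref{ode} if
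\begin{equation}\label{entire}
y(t)=\int_{-\infty}^tg(t-s)(1-a(s))y(s)\,ds,\qquad t\in\bR.
\end{equation}

\begin{definition}
An order $\alpha\in(1,2)$ is \emph{resonant} for $\Omega$ if \eqref{entire} has a nonzero bounded solution for some measurable $a:\bR\to\Omega$. The \emph{critical order} $\alpha^*(\Omega)$ is the infimum of the resonant orders, or $2$ if there are none. We set $\alpha^*(\kappa):=\alpha^*([1,\kappa])$.
\end{definition}

By Proposition \ref{interval}, we always have $\alpha^*(\Omega)>1$. The first theorem covers all orders below the critical one.

\begin{theorem}\label{main}
Let $L$ satisfy Assumptions \ref{upper} and \ref{ell} $(\Omega)$. Let $1<\alpha_1<\alpha^*(\Omega)$, $\alpha\in(0,\alpha_1]$, $T\in(0,\infty]$, and $\lambda\ge0$.

(i) If $u\in\cH$ satisfies \eqref{eq}, then
\begin{equation}\label{est}
\|\partial_t^\alpha u\|_X+\|(-\Delta)^{\sigma/2}u\|_X+\lambda\|u\|_X\le N\|f\|_X,
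\end{equation}
where $N=N(d,\sigma,p,q,K_0,\nu,\Lambda,\Omega,\alpha_1)$.

(ii) If $T<\infty$ or $\lambda>0$, then \eqref{eq} has a unique solution $u\in\cH$ for every $f\in X$.
\end{theorem}

\begin{remark}
The nondegeneracy condition of \cite{DR26} implies $\Re\psi\ge\nu|\xi|^\sigma$ for some $\nu>0$. Assumption \ref{ell} then holds with $\Omega=\{\Re z\ge1,\ |z|\le N\}$. Thus the estimates and the solvability proved there for $\alpha<1$ persist up to an order strictly greater than one, with no further hypothesis. The constant in \eqref{est} is also uniform as $\alpha\to0$ and across $\alpha=1$.
\end{remark}

The range of orders cannot be enlarged, even by its endpoint.

\begin{theorem}\label{fail}
Let $\kappa>1$ and $\alpha^*(\kappa)\le\alpha<2$. There is a step function $a:(0,\infty)\to\{1,\kappa\}$, whose jumps accumulate only at $0$, with the following property. Let $d\ge1$, $\sigma\in(0,2]$, $p,q\in(1,\infty)$, $T\in(0,\infty)$, $\omega_1=\omega_2=1$, and $L=-a(t)(-\Delta)^{\sigma/2}$. Then there is no constant $N$ such that
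\begin{equation}\label{weak}
\|(-\Delta)^{\sigma/2}u\|_X\le N\|\partial_t^\alpha u-Lu\|_X+N\|u\|_X\quad\text{for all }u\in\cH.
\end{equation}
Moreover, for every $\lambda\ge0$ there is $f\in X$ for which \eqref{eq} has no solution in $\cH$.
\end{theorem}

The next theorem locates the critical order.

\begin{theorem}\label{size}
For every $\kappa>1$ we have $\alpha_0(\kappa)<\alpha^*(\kappa)<2$, with $\alpha_0$ as in \eqref{a0}. Furthermore,
\[
\lim_{\kappa\to\infty}(\alpha^*(\kappa)-1)\log\kappa=\log2,\qquad
\lim_{\kappa\to1}\frac{2-\alpha^*(\kappa)}{\kappa-1}=\frac2{\pi^2}.
\]
\end{theorem}

An individual operator may behave well beyond the critical order of its class. Whether it does is again independent of the function space.

\begin{theorem}\label{one}
Let $\alpha\in(1,2)$, $T<\infty$, $\lambda\ge0$, and let $L$ satisfy Assumption \ref{upper}. Suppose that assertion (i) of Theorem \ref{main} holds with a constant $N_0$ in one unweighted space $X$. Then both assertions hold in every space $X$, with $N=N(d,\sigma,\alpha,p,q,K_0,\Lambda,N_0)$.
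\end{theorem}

Finally, we consider
\begin{equation}\label{eqx}
\partial_t^\alpha u=a^{ij}(t,x)D_{ij}u+b^i(t,x)D_iu+c(t,x)u+f\quad\text{in }(0,T)\times\bR^d.
\end{equation}
Let $\cA$ be the class of measurable real symmetric matrices $\bar a(t)$ with eigenvalues in $[\nu,\Lambda]$ such that $\bar a(t)\le\kappa\bar a(s)$ for all $t,s\in\bR$. Put $Q_r(t,x)=(t-r^{2/\alpha},t)\times B_r(x)$.

\begin{assumption}[$\gamma_0$]\label{vmo}
The coefficients are measurable on $\bR^{d+1}$, the matrix $a$ is real symmetric with eigenvalues in $[\nu,\Lambda]$, and $|b^i|,|c|\le\Lambda$. There is $R_0>0$ such that, for each cylinder $Q=Q_r(t,x)$ with $r\le R_0$, we have $(|a-\bar a|)_Q\le\gamma_0$ for some $\bar a\in\cA$.
\end{assumption}

\begin{theorem}\label{thmx}
Let $1<\alpha<\alpha^*(\kappa)$ and $T<\infty$. There is $\gamma_0=\gamma_0(d,\alpha,p,q,K_0,\nu,\Lambda,\kappa)>0$ such that, under Assumption \ref{vmo} $(\gamma_0)$, equation \eqref{eqx} has a unique solution $u\in\cH^{\alpha,2}_X(T)$ for every $f\in X$. It satisfies
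\[
\|\partial_t^\alpha u\|_X+\|u\|_X+\|Du\|_X+\|D^2u\|_X\le N\|f\|_X,
\]
where $N$ depends only on the same parameters, $R_0$, and $T$.
\end{theorem}

\begin{remark}
If $\Lambda\le\kappa\nu$, one can take $\bar a(t)=(a(t,\cdot))_{B_r(x)}$. This gives the class of \cite{DK19,DK21}: measurable in $t$, with small mean oscillation in $x$. Constant matrices $\bar a$ give the class of \cite{DL22} in the whole space, for any $\nu,\Lambda$ and any $\alpha\in(1,2)$, because $\alpha^*(\kappa)\to2$ as $\kappa\to1$.
\end{remark}

\section{Estimates in the time direction}\label{s3}

Let $a$ be a bounded measurable function on $(0,\infty)$, and let $h$ be integrable on bounded intervals. The unique solution of $y=I^\alpha(h-ay)$ is
\begin{equation}\label{series}
R_ah=R_a^\alpha h:=\sum_{n\ge0}(-I^\alpha a)^nI^\alpha h.
\end{equation}
The series converges a.e.\ even when $-a$ and $h$ are replaced by their absolute values. The values of $R_ah$ on $(0,T)$ depend only on the values of $a$ and $h$ there. We write $\|R_a\|_{p,T}$ for the norm of $R_a$ on $L_p(0,T)$.

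\subsection{Resonance and pointwise bounds}

In this subsection, $\alpha\in(1,2)$ is fixed, and
\[
b:=a-1,\qquad\mu:=\frac{1+\alpha}2\in(1,\alpha),\qquad w(t):=(1+t)^{-\mu}1_{t>0}.
\]
Note that $w\in L_1$ and $w*w\le Nw$. The equation for $y=R_ah$ is equivalent to $y=g*(h-by)$. Consequently,
\begin{equation}\label{inv}
v+g*(bv)=e\quad\text{if and only if}\quad v=e-R_a(be).
\end{equation}

\begin{lemma}\label{green}
Let $p\in[1,\infty]$ and $T<\infty$. If $|a|\le N_0$ and $\|R_a\|_{p,T}\le N_0$, then
\begin{equation}\label{point}
|R_ah|\le N\,w*|h|
\end{equation}
on $(0,T)$, where $N=N(\alpha,N_0)$.
\end{lemma}

\begin{proof}
We have $R_ah(t)=\int_0^tG(t,s)h(s)\,ds$, where $G=G(\cdot,s)$ is the locally bounded solution of $G+g*(bG)=g(\cdot-s)$. It vanishes for $t<s$. Fix $s$, and put $\rho(t)=(1+\delta|t-s|)^\mu$ with $\delta\in(0,1)$. If $s\le t-\tau\le t$, then
\[
1\le\rho(t)/\rho(t-\tau)\le(1+\delta\tau)^\mu.
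\]
Hence $v:=\rho G$ satisfies $v+g*(bv)=\rho\,g(\cdot-s)+e$, where
\[
\|e\|_{L_p(0,T)}\le N\|v\|_{L_p(0,T)}\int_0^\infty|g(\tau)|\big((1+\delta\tau)^\mu-1\big)\,d\tau.
\]
By Lemma \ref{kernel}, the function $\tilde g(\tau):=(1+\tau)^\mu|g(\tau)|$ belongs to $L_1\cap L_\infty$. So the last integral tends to zero with $\delta$. For a small $\delta=\delta(\alpha,N_0)$, \eqref{inv} gives $\|v\|_{L_p(0,T)}\le N$. The equation for $G$ and H\"older's inequality now yield
\[
|v|\le\tilde g(\cdot-s)+N\tilde g*|v|\le N\quad\text{on }(0,T).
\]
Thus $|G(t,s)|\le Nw(t-s)$.
\end{proof}

\begin{lemma}\label{equiv}
The following are equivalent, where $a$ ranges over the measurable functions with values in $\Omega$.

(i) The order $\alpha$ is not resonant for $\Omega$.

(ii) $\sup_{a,T}\|R_a\|_{p,T}<\infty$ for some, or equivalently for all, $p\in[1,\infty]$.

(iii) The bound \eqref{point} holds on $(0,\infty)$, with $N$ independent of $a$.
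\end{lemma}

\begin{proof}
Lemma \ref{green} and Young's inequality show that both forms of (ii) are equivalent to (iii).

Assume (iii), and let $y$ be a bounded solution of \eqref{entire}. For $n\in\mathbb{N}$ and $t>0$, set $y_n(t)=y(t-n)$ and $b_n(t)=b(t-n)$. Then $y_n+g*(b_ny_n)=e_n$ on $(0,\infty)$, where
\[
|e_n(t)|\le N\int_t^\infty|g|\le N(1+t)^{-\alpha}\le Nw(t).
\]
By \eqref{inv} and (iii), $|y_n|\le Nw$. Thus $|y(t)|\le Nw(t+n)\to0$, which proves (i).

Conversely, suppose that (ii) fails for $p=\infty$. Then there are $a_n$, $h_n$, and $t_n$ such that $\|h_n\|_{L_\infty}\to0$, while $y_n=R_{a_n}h_n$ satisfies $\max_{[0,t_n]}|y_n|=|y_n(t_n)|=1$. Put $a_n=1$ for $t\le0$, and translate $t_n$ to the origin. Since $g'\in L_1(\bR)$, the functions $y_n$ are uniformly Lipschitz on $(-\infty,0]$. Along a subsequence, $y_n\to y$ locally uniformly there, and $a_n\to a$ weakly$^*$. As $\Omega$ is closed and convex, $a$ takes values in $\Omega$. The limit satisfies \eqref{entire} for $t\le0$, and $|y(0)|=1$. For $t>0$, set $a=1$ and define $y$ by \eqref{entire}. This gives a nonzero bounded solution on $\bR$.
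\end{proof}

By a dilation of time, condition (ii) is unchanged when $\Omega$ is replaced by $r\Omega$ with $r>0$.

\subsection{Passing to lower orders}

\begin{lemma}\label{sub}
Let $\alpha_1\in(1,2)$ be nonresonant for $\Omega$, and let $\alpha\in(0,\alpha_1]$. There is a nonincreasing function $k\ge0$ on $(0,\infty)$ such that
\begin{equation}\label{k}
\int_0^\infty k\le N_1,\qquad k*k\le N_1k,
\end{equation}
and $|R_a^\alpha h|\le N_1\,k*|h|$ for every measurable $a$ with values in $\Omega$. Here $N_1=N_1(\Omega,\alpha_1)$. If $\alpha=\alpha_1$, one can take $k=w$.
\end{lemma}

\begin{proof}
Let $w$ correspond to the order $\alpha_1$. By Lemma \ref{equiv}, we may assume that $\theta:=\alpha/\alpha_1<1$. Let $S_s$ be the subordinator with $\bE e^{-zS_s}=e^{-sz^\theta}$, and let $p_s$ be its density. Put $J(s)=s^{\alpha_1-1}/\Gamma(\alpha_1)$. Since $\int_0^\infty J(s)e^{-sz^\theta}ds=z^{-\alpha}$, we have
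\[
I^\alpha h(t)=\int_0^\infty J(s)\,\bE h(t-S_s)\,ds.
\]
Extend $a$ by $1$ to negative times. The increments of $S$ are independent and stationary, so \eqref{series} becomes
\[
R_a^\alpha h(t)=\bE\sum_{n\ge0}(-1)^n\int_{0<s_0<\dots<s_n}\prod_{i=0}^nJ(s_i-s_{i-1})\prod_{i=0}^{n-1}a(t-S_{s_i})\,h(t-S_{s_n})\,ds,
\]
where $s_{-1}=0$. For a.e.\ $t$, absolute convergence justifies the use of Fubini's theorem.

Fix such a $t$ and a sample path, and choose $\tau$ with $S_\tau>t$. For $r\in(0,\tau)$, set
\[
\tilde a(r)=a(t-S_{\tau-r}),\qquad\tilde h(r)=h(t-S_{\tau-r}).
\]
The sum under the expectation is exactly the series for $R^{\alpha_1}_{\tilde a}\tilde h(\tau)$. The coefficient $\tilde a$ is again measurable with values in $\Omega$. Hence Lemma \ref{equiv} (iii) gives
\[
|R_a^\alpha h(t)|\le N\,\bE\int_0^\infty w(s)|h(t-S_s)|\,ds=N\,k*|h|(t),\qquad k:=\int_0^\infty w(s)p_s\,ds.
\]
We have $\int k=\int w$ and $k*k=\int_0^\infty(w*w)(s)p_s\,ds\le Nk$. Finally, $w$ is a mixture of the exponentials $e^{-rs}$, $r>0$, with a positive density. The function $\int_0^\infty e^{-rs}p_s(t)\,ds$ has the Laplace transform $(z^\theta+r)^{-1}$, and it is completely monotone in $t$ because $\theta<1$; see \cite{GM97}. So $k$ is nonincreasing.
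\end{proof}

\begin{proposition}\label{interval}
We have $\alpha^*(\Omega)>1$, and the set of resonant orders is $[\alpha^*(\Omega),2)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{sub} and \ref{equiv}, every order in $(1,2)$ below a nonresonant one is nonresonant.

The nonresonant orders form an open set. Indeed, by \eqref{inv}, nonresonance means that the operators $v\mapsto v+g_\alpha*(bv)$ have uniformly bounded inverses on the spaces $L_\infty(0,T)$. This property persists under small changes of $\alpha$, since $\alpha\mapsto g_\alpha$ is continuous in $L_1$.

It remains to find one nonresonant order. For large $m$, the set $\Omega$ lies in a disc $\{|z-m|\le\delta\}$ with $\delta<m$. We have $|(i\tau)^\alpha+m|\ge m\sin(\pi\alpha/2)$ for real $\tau$. Applying Plancherel's theorem to $y=R_m(h-(a-m)y)$, we obtain
\[
m\sin(\pi\alpha/2)\|y\|_{L_2(0,T)}\le\|h\|_{L_2(0,T)}+\delta\|y\|_{L_2(0,T)}.
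\]
So condition (ii) of Lemma \ref{equiv} holds for $\alpha$ close to $1$.
\end{proof}

\section{Estimates in the mixed-norm spaces}\label{s4}

Throughout this section, $L$ satisfies Assumption \ref{upper}. Put
\[
\vartheta=\tfrac12\min\{\sigma,1\},\qquad\varpi(x)=(1+|x|)^{-d-\vartheta},\qquad\varpi_r(x)=r^d\varpi(rx).
\]
Then $\varpi_r*\varpi_r\le N\varpi_r$ and $\varpi_r*|h|\le NM_xh$. For a Schwartz function $\phi$, splitting the integral in \eqref{op} at $|y|=1$ and at $|y|=1+|x|/2$ gives
\begin{equation}\label{Lphi}
|L\phi(t,x)|\le N(1+|x|)^{-d-\sigma}\le N\varpi(x).
\end{equation}
For $\sigma=2$, this bound is obvious.

\subsection{A pointwise estimate at each frequency}

\begin{lemma}\label{freeze}
Let $\xi_0\ne0$ and $\delta\in(0,1/2)$. There is a kernel $e(t,x)$ with $|e|\le N\delta^\vartheta|\xi_0|^\sigma\varpi_{\delta|\xi_0|}$ such that
\[
Lv=-\psi(t,\xi_0)v+e*_xv
\]
for every $v\in X$ with spectrum in $B_{\delta|\xi_0|}(\xi_0)$. Moreover, $|v|\le N\varpi_{\delta|\xi_0|}*_x|v|$ for such $v$. Here $N=N(d,\sigma,\Lambda)$.
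\end{lemma}

\begin{proof}
By scaling, we may assume that $|\xi_0|=1$. Take Schwartz functions $\phi$ and $\chi$ with $\hat\phi=1$ in $B_4$, $\hat\chi=1$ in $B_{3/2}$, and $\hat\chi=0$ outside $B_2$. Put $\chi_\delta(x)=\delta^d\chi(\delta x)$ and $\ell=L\phi$. Then $v=(e^{i\xi_0\cdot x}\chi_\delta)*v$, which gives the second assertion. Also, $Lv=\ell*v$ and $\hat\ell(t,\xi_0)=-\psi(t,\xi_0)$. So the identity holds with
\[
e(t,x)=\int_{\bR^d}\ell(t,y)e^{i\xi_0\cdot(x-y)}\big(\chi_\delta(x-y)-\chi_\delta(x)\big)\,dy.
\]
By \eqref{Lphi}, $|\ell(t,y)|\le N|y|^{-d-\vartheta}$. Since $\vartheta<1$, a change of variables gives
\[
|e(t,x)|\le N\delta^{d+\vartheta}\int_{\bR^d}\frac{|\chi(\delta x-y)-\chi(\delta x)|}{|y|^{d+\vartheta}}\,dy\le N\delta^\vartheta\varpi_\delta(x).\qedhere
\]
\end{proof}

Let $k\ge0$ be a nonincreasing function satisfying \eqref{k}, and write $k_\tau=\tau^{-1}k(\cdot/\tau)$. Then $k_\tau*|h|\le NM_th$. We shall use the following condition: for each $\xi\ne0$, there is $\tau(\xi)>0$ such that
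\begin{equation}\label{S}
(|\xi|^\sigma+\lambda)\,|R_{\psi(\cdot,\xi)+\lambda}h|\le N_1\,k_{\tau(\xi)}*|h|\quad\text{on }(0,T),\text{ for all }h.
\end{equation}

\begin{proposition}\label{piece}
Assume \eqref{S}, and let $u\in\cH$ satisfy \eqref{eq}. For each $j$, there are points $\xi_1,\dots,\xi_n$ with $2^{j-1}\le|\xi_i|\le2^{j+1}$ such that
\[
(2^{j\sigma}+\lambda)|\Delta_ju|\le N\sum_{i=1}^nk_{\tau(\xi_i)}*_t\varpi_{2^j}*_x|\Delta_jf|.
\]
The numbers $n$ and $N$ depend only on $d$, $\sigma$, $\Lambda$, and $N_1$.
\end{proposition}

\begin{proof}
Suppose first that $u$, and hence $f$, has spectrum in $B_{\delta|\xi_0|}(\xi_0)$. By Lemma \ref{freeze}, for a.e.\ $x$,
\[
u=R_{\psi(\cdot,\xi_0)+\lambda}(f+e*_xu).
\]
Put $U=(|\xi_0|^\sigma+\lambda)|u|$ and $\cK h=k_{\tau(\xi_0)}*_t\varpi_{\delta|\xi_0|}*_xh$. From \eqref{S} and Lemma \ref{freeze},
\begin{equation}\label{U}
U\le N\cK|f|+N\delta^\vartheta\cK U.
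\end{equation}
On nonnegative functions, $\cK^2\le N\cK$ with $N$ independent of $\delta$. Applying $\cK$ to \eqref{U}, we get
\[
\cK U\le N\cK|f|+N\delta^\vartheta\cK U.
\]
The function $\cK U\le NM_tM_xU$ is finite a.e. We fix $\delta$ so small that the last term can be absorbed. Then \eqref{U} gives $U\le N\cK|f|$.

For general $u$, cover the annulus $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ by $n=n(d,\delta)$ balls $B_{\delta|\xi_i|/2}(\xi_i)$ centered in it. Take a smooth partition of unity subordinate to these balls, obtained by dilation from the one for $j=0$. The corresponding multipliers $P_i$ commute with the equation, and their kernels are bounded by $N\varpi_{2^j}$. It remains to apply the first part to $P_i\Delta_ju$ and to sum in $i$.
\end{proof}

The next lemma requires no ellipticity.

\begin{lemma}\label{band}
Let $T<\infty$. Equation \eqref{eq} has at most one solution in $\cH$. It has a solution if $f\in X$ has bounded spectrum.
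\end{lemma}

\begin{proof}
By \eqref{Lphi}, on functions with spectrum in a fixed ball, $L-\lambda$ is a convolution in $x$ with a kernel bounded by $N\varpi$. The $n$th term of the series
\[
u=\sum_{n\ge0}\big(I^\alpha(L-\lambda)\big)^nI^\alpha f
\]
is therefore bounded by $N^{n+1}I^{(n+1)\alpha}(\varpi*_x|f|)$. The sum of these bounds is at most $N(T)M_tM_xf$. Hence the series defines a solution in $\cH$. If $u\in\cH$ solves the equation with $f=0$, the same bounds applied to $\Delta_ju=(I^\alpha(L-\lambda))^n\Delta_ju$ show that $\Delta_ju=0$ for all $j$.
\end{proof}

\begin{proposition}\label{fromS}
Under \eqref{S}, both assertions of Theorem \ref{main} hold, with $N=N(d,\sigma,p,q,K_0,\Lambda,N_1)$.
\end{proposition}

\begin{proof}
We have $|(-\Delta)^{\sigma/2}\Delta_ju|\le N2^{j\sigma}M_x\Delta_ju$. Thus Proposition \ref{piece} gives
\[
|\Delta_j(-\Delta)^{\sigma/2}u|+\lambda|\Delta_ju|\le N\cM(\Delta_jf).
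\]
Take the $\ell_2$ norm in $j$, then the norm of $X$, and use Lemma \ref{LP}. This bounds the last two terms on the left of \eqref{est}. The first term is then bounded by the equation and \eqref{bdd}.

For solvability, let $f_n=\sum_{|j|\le n}\Delta_jf$, so that $f_n\to f$ in $X$. By Lemma \ref{band}, the equation with $f_n$ has a solution $u_n$ on every bounded time interval. If $T=\infty$ and $\lambda>0$, then $u_n\in\cH$, because the constant in \eqref{est} is independent of $T$. If $T<\infty$, we have
\begin{equation}\label{Ialpha}
|I^\alpha h|\le NT^\alpha M_th\quad\text{on }(0,T).
\end{equation}
In both cases, \eqref{est} shows that $(u_n)$ is a Cauchy sequence in $\cH$. Its limit is the required solution, and uniqueness follows from \eqref{est}.
\end{proof}

\subsection{Proofs of Theorems \ref{main}, \ref{fail}, and \ref{one}}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Omega$ is convex and contains $1$, we have $\psi(t,\xi)+\lambda\in(r(\xi)+\lambda)\Omega$. Lemma \ref{sub} and a dilation of time give
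\[
(r(\xi)+\lambda)|R_{\psi(\cdot,\xi)+\lambda}h|\le N\,k_{\tau(\xi)}*|h|,\qquad\tau(\xi)=(r(\xi)+\lambda)^{-1/\alpha}.
\]
As $r(\xi)\ge\nu|\xi|^\sigma$, this implies \eqref{S}, and Proposition \ref{fromS} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $p_0$ be the time exponent of the given space. Fix $\xi\ne0$ and $h\in L_{p_0}(0,T)$, and let $y=R_{\psi(\cdot,\xi)+\lambda}h$. Apply the assumed estimate to
\begin{equation}\label{packet}
u(t,x)=y(t)e^{i\xi\cdot x}\phi(\delta|\xi|x),\qquad0\ne\hat\phi\in C_c^\infty(B_1).
\end{equation}
By Lemma \ref{freeze}, both $Lu+\psi(t,\xi)u$ and $(-\Delta)^{\sigma/2}u-|\xi|^\sigma u$ have norm at most $N\delta^\vartheta|\xi|^\sigma\|u\|_X$. Dividing by the norm of the spatial factor and letting $\delta\to0$, we get
\[
(|\xi|^\sigma+\lambda)\|y\|_{L_{p_0}(0,T)}\le N_0\|h\|_{L_{p_0}(0,T)}.
\]
After a dilation of time by $\tau(\xi)=(|\xi|^\sigma+\lambda)^{-1/\alpha}$, Lemma \ref{green} yields \eqref{S} with $k=w$. We conclude by Proposition \ref{fromS}.
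\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
By Proposition \ref{interval} and Lemma \ref{equiv}, there are $T_n\ge1$ and $a_n:(0,T_n)\to[1,\kappa]$ with $\|R_{a_n}\|_{\infty,T_n}>n$. For bounded $h$, the map $a\mapsto R_ah$ takes bounded weakly$^*$ convergent sequences to sequences that converge uniformly on $[0,T_n]$; this follows from the Arzel\`a--Ascoli theorem and uniqueness. Since step functions with values in $\{1,\kappa\}$ are weakly$^*$ dense, we may take $a_n$ of this form. By Lemma \ref{green},
\begin{equation}\label{blow}
\|R_{a_n}\|_{p,T_n}\to\infty\quad\text{for every }p\in[1,\infty].
\end{equation}
Define $a(t)=a_n(T_n(2^nt-1))$ on $J_n=(2^{-n},2^{1-n})$ for $n\ge1$, and $a=1$ elsewhere.

Suppose that \eqref{weak} holds. Testing it with \eqref{packet} as above, we find that, for all large $|\xi|$,
\[
|\xi|^\sigma\|R_{|\xi|^\sigma a}h\|_{L_p(0,T)}\le N\|h\|_{L_p(0,T)}.
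\]
Take $n$ large, $|\xi|^{\sigma/\alpha}=2^nT_n$, and $h$ supported in $J_n$. Rescaling $J_n$ to $(0,T_n)$ gives $\|R_{a_n}\|_{p,T_n}\le N$, which contradicts \eqref{blow}.

The operator $\partial_t^\alpha-L+\lambda:\cH\to X$ is bounded, and it is injective by Lemma \ref{band}. If it were surjective, the open mapping theorem would give \eqref{weak}.
\end{proof}

\section{Coefficients depending on the spatial variables}\label{s5}

In this section, $\sigma=2$, $1<\alpha<\alpha^*(\kappa)$, $T<\infty$, and $\eta:=(\alpha-1)/(2\alpha)$.

\begin{lemma}\label{osc}
Let $\bar a\in\cA$ and $X=L_{p_0}((0,T)\times\bR^d)$ with $p_0\in(1,\infty)$. Let $u\in\cH$ satisfy $\partial_t^\alpha u=\bar a^{il}D_{il}u+F$. Then, for $Q=Q_r(t_0,x_0)$ with $t_0\le T$, and for $\rho\ge4$,
\[
\big(|D^2u-(D^2u)_Q|\big)_Q\le N\rho^{d+2}\big(|F|^{p_0}\big)^{1/p_0}_{Q_{\rho r}(t_0,x_0)}+N\rho^{-\eta}(\cM F)_Q,
\]
where $N=N(d,\alpha,p_0,\nu,\Lambda,\kappa)$.
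\end{lemma}

\begin{proof}
By scaling, we may assume that $r=1$. Let $F_1=F1_{Q_\rho(t_0,x_0)}$ and $F_2=F-F_1$. By Theorem \ref{main}, $u=u_1+u_2$, where $u_i$ is the solution with the right-hand side $F_i$. By \eqref{est}, the contribution of $u_1$ is bounded by the first term on the right.

Put $v_j=D^2\Delta_ju_2$ and $\tau_j=2^{-2j/\alpha}$. In the proof of Theorem \ref{main} we can take $\alpha_1=\alpha$, so that \eqref{S} holds with $k=w$ and with $\tau(\xi)$ comparable to $|\xi|^{-2/\alpha}$. Proposition \ref{piece} then gives
\begin{equation}\label{vj}
|v_j|+2^{-j}|Dv_j|\le N\,w_{\tau_j}*_t\varpi_{2^j}*_x|F_2|.
\end{equation}

Suppose that $2^j\ge\rho^{-1/2}$. At a point of $Q$, the convolution in \eqref{vj} involves only the part of the kernel where $t\ge\rho^{2/\alpha}/2$ or $|x|\ge\rho/2$. The function $w1_{t\ge R}$ has a nonincreasing majorant on $(0,\infty)$ of mass at most $NR^{-(\alpha-1)/2}$. Likewise, $\varpi1_{|x|\ge R}$ has a radially nonincreasing majorant of mass at most $NR^{-1/2}$. Hence
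\[
|v_j|\le N(2^j\rho)^{-2\eta}\cM F\quad\text{in }Q.
\]
The sum over these $j$ is at most $N\rho^{-\eta}\cM F$.

Suppose now that $2^j<\rho^{-1/2}$. We have
\[
\partial_t^\alpha v_j+2^{2j}v_j=H_j:=2^{2j}v_j+\bar a^{il}D_{il}v_j+D^2\Delta_jF_2,\qquad|H_j|\le N2^{2j}\cM F.
\]
Thus $v_j=\tau_j^{\alpha-1}g(\cdot/\tau_j)*_tH_j$. By Lemma \ref{kernel}, $g(0)=0$ and $|g'|$ has an integrable nonincreasing majorant. Therefore
\[
|\partial_tv_j|\le N\tau_j^{-1}\cM F\le N2^j\cM F.
\]
By \eqref{vj} and the Poincar\'e inequality, $(|v_j-(v_j)_Q|)_Q\le N2^j(\cM F)_Q$. The sum over these $j$ is at most $N\rho^{-1/2}(\cM F)_Q$. Since $\sum_jv_j=D^2u_2$ in $L_{p_0}$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmx}]
The matrices $\theta a+(1-\theta)\nu I$, $\theta\in[0,1]$, also satisfy Assumption \ref{vmo}. By Theorem \ref{main} and the method of continuity, it suffices to prove the a priori estimate. By mollification and truncation, we may assume that $u$ is smooth, has bounded support, and vanishes near $t=0$. We may also assume that $p=q$, by the extrapolation theorem \cite[Theorem 2.5]{DK18}. That theorem requires the initial estimate only for weights whose characteristic is below a bound depending on $d,p,q,K_0$, so the dependence of $\gamma_0$ is as stated.

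By the self-improving property of Muckenhoupt weights, there are $1<p_0<p_1<p$, depending only on $d,p,K_0$, such that $\omega_1,\omega_2\in A_{p/p_1}$ with controlled characteristics. Then $\cM_1h:=(\cM(|h|^{p_1}))^{1/p_1}$ is bounded on $X$.

\textbf{Step 1.} Suppose that $b=0$, $c=0$, and that $u$ vanishes for $x$ outside a ball of radius $\gamma_0R_0$. Let $Q=Q_r(t_0,x_0)$ with $t_0\le T$, and let $\rho\ge4$.

If $\rho r\le R_0$, take $\bar a$ from Assumption \ref{vmo} for $Q'=Q_{\rho r}(t_0,x_0)$. We apply Lemma \ref{osc} with $F=f+(a^{il}-\bar a^{il})D_{il}u$. Here $|F|\le|f|+N|D^2u|$, and H\"older's inequality gives
\[
\big(|F-f|^{p_0}\big)_{Q'}^{1/p_0}\le N\gamma_0^{1/p_0-1/p_1}\big(|D^2u|^{p_1}\big)_{Q'}^{1/p_1}.
\]
If $\rho r>R_0$, the condition on the support gives
\[
(|D^2u|)_Q\le(\gamma_0\rho)^{d(1-1/p_1)}\big(|D^2u|^{p_1}\big)_Q^{1/p_1}.
\]
Hence the sharp function with respect to these cylinders satisfies
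\[
(D^2u)^\sharp\le N(\rho)\cM_1f+\big(N\rho^{-\eta}+N(\rho)\gamma_0^{\beta}\big)\cM_1(D^2u)
\]
for some $\beta>0$. The we�ight $\omega_1\omega_2$ is an $A_p$ weight on $(-\infty,T)\times\bR^d$ with the metric $|t-s|^{\alpha/2}+|x-y|$. So $\|D^2u\|_X$ is bounded by a constant times the weighted norm of $(D^2u)^\sharp$ on this set; see \cite[Theorem 2.3]{DK18}. Choosing first $\rho$ large and then $\gamma_0$ small, we obtain $\|D^2u\|_X\le N\|f\|_X$, with $N$ independent of $T$.

\textbf{Step 2.} In general, we use a partition of unity in $x$ and the interpolation inequality $\|Du\|_X\le\ep\|D^2u\|_X+N\ep^{-1}\|u\|_X$. For every $t\le T$, Step 1 and the equation give
\[
A(t):=\|\partial_t^\alpha u\|_{X(t)}+\|D^2u\|_{X(t)}\le N\|f\|_{X(T)}+N\|u\|_{X(t)}.
\]
Splitting $\partial_t^\alpha u$ at the time $t$ and using \eqref{Ialpha}, we have
\[
\|u\|_{X(t+\tau)}\le N\tau^\alpha A(t+\tau)+NT^\alpha A(t).
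\]
For small $\tau$, it follows that $A(t+\tau)\le N\|f\|_{X(T)}+NT^\alpha A(t)$. Finitely many steps bound $A(T)$. The norms of $u$ and $Du$ are then bounded by \eqref{Ialpha} and interpolation.
\end{proof}

\section{Proof of Theorem \ref{size}}\label{s6}

The coefficients in this section are real, so we may work with real solutions. Clearly, $\alpha^*(\kappa)$ is nonincreasing in $\kappa$. By dilation, the interval $[1,\kappa]$ may be replaced by $[1-\eta,1+\eta]$, where now $\eta:=(\kappa-1)/(\kappa+1)$.

\subsection{Large ellipticity ratios}

We write $\alpha=1+\ep$. The first lemma produces resonance by short periodic pulses.

\begin{lemma}\label{up}
Let $\theta\in(0,1/2)$. There is $C=C(\theta)$ such that, for all small $\ep$, the order $1+\ep$ is resonant for $[1,C\theta^{-1/\ep}]$.
\end{lemma}

\begin{proof}
Choose $\ell>0$ with $m:=(1+e^\ell)^{-1}>\theta$, and put $\delta=\theta^{1/\ep}$. For small $\ep$ we have $\delta<\ell/2$. On $L_2(0,1)$, consider
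\[
P_\ep Y(t)=-\int_0^1\sum_{n\ge0}(-1)^ng\big(n\ell+\delta(t-s)\big)Y(s)\,ds.
\]
By Lemma \ref{kernel} (iii), $g(\delta(t-s))\to\theta1_{s<t}$ boundedly as $\ep\to0$. The sum over $n\ge1$ tends uniformly to $\sum_{n\ge1}(-1)^ne^{-n\ell}=-m$. Hence $P_\ep$ converges in the Hilbert--Schmidt norm to
\[
P_0Y(t)=m\int_0^1Y-\theta\int_0^tY.
\]
Define $\beta>0$ by $m(1-e^{-\beta})=\theta$. Then $e^{-\beta t}$ is an eigenfunction of $P_0$ with the eigenvalue $\theta/\beta$. It spans the eigenspace, since every such eigenfunction satisfies $Y'=-\beta Y$. The adjoint has the eigenfunction $e^{\beta t}$, which is not orthogonal to $e^{-\beta t}$. So the eigenvalue is algebraically simple.

For small $\ep$, the operator $P_\ep$ therefore has exactly one eigenvalue $\lambda_\ep$ near $\theta/\beta$. It is real, because the kernel is real. Its eigenfunction $Y$ is bounded, because the kernel is bounded. Put $A=(\delta\lambda_\ep)^{-1}$, and for $n\in\mathbb{Z}$ and $t\in(0,1)$ define
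\[
a(n\ell+\delta t)=1+A,\qquad h(n\ell+\delta t)=-(-1)^nAY(t).
\]
Elsewhere, put $a=1$ and $h=0$. The bounded function $y=g*h$ satisfies
\[
y(n\ell+\delta t)=(-1)^nA\delta P_\ep Y(t)=(-1)^nY(t).
\]
Thus $h=(1-a)y$ on $\bR$, and $y$ is a nonzero solution of \eqref{entire}. Finally, $1+A\le C\theta^{-1/\ep}$.
\end{proof}

The matching bound comes from a maximum principle for an auxiliary function.

\begin{lemma}\label{low}
If $1+\ep$ is resonant for $[1,\kappa]$, then $\kappa^\ep\ge2-o(1)$, where $o(1)$ depends only on $\ep$ and tends to zero with it.
\end{lemma}

\begin{proof}
Let $y\ne0$ be a bounded solution, so that $y=g*h$ with $h=(1-a)y$. Define
\[
z(t)=\int_{-\infty}^te^{-(t-s)}h(s)\,ds.
\]
Then $z'+z=h$ and $y=(g'+g)*z$. After normalization, $\sup|z|=\sup z=1$. By Lemma \ref{kernel} (iii),
\begin{equation}\label{yz}
y(t)=\int_0^1\ep s^{\ep-1}z(t-s)\,ds+o(1)
\end{equation}
uniformly in $t$. For small $\ep$, this gives $|y|\le2$, and hence $|z'|\le2\kappa$.

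There is a point $t_0$ with $z(t_0)>1-\ep$ and $h(t_0)>0$. Otherwise $z'\le-(1-\ep)$ a.e.\ on the nonempty open set $\{z>1-\ep\}$, and $z$ would be unbounded as $t\to-\infty$. Since $a\ge1$, it follows that $y(t_0)<0$.

On the other hand, $z(t_0-s)\ge1-2\ep$ for $0\le s\le\delta:=\ep/(2\kappa)$. By \eqref{yz},
\[
0>y(t_0)\ge(1-2\ep)\delta^\ep-(1-\delta^\ep)-o(1).
\]
Thus $\delta^\ep\le1/2+o(1)$. Since $(\ep/2)^\ep\to1$, the claim follows.
\end{proof}

\subsection{Ratios close to one}

\begin{lemma}\label{near2}
Fix $c>0$, and let $\alpha=2-\gamma$ and $\eta=c\gamma$. For all small $\gamma>0$, the order $\alpha$ is resonant for $[1-\eta,1+\eta]$ if $c>\pi^2/4$, and nonresonant if $c<\pi^2/4$.
\end{lemma}

\begin{proof}
Let $z_0=e^{i\pi/\alpha}$, so that $z_0=i+O(\gamma)$ and $\Re z_0=-\pi\gamma/4+O(\gamma^2)$. Given $y=g*h$ with $h$ real, put
\[
Z(t)=-\frac{2z_0}\alpha\int_{-\infty}^te^{z_0(t-s)}h(s)\,ds.
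\]
By Lemma \ref{kernel} (ii),
\begin{equation}\label{Z}
Z'=z_0Z-\frac{2z_0}\alpha h,\qquad y=\Re Z-g_0*h,\qquad\|g_0\|_{L_1}\le\gamma.
\end{equation}

Suppose that $|Z(t_0)|\le M$, that $|h|\le M$ before $t_0$, and that $h=\eta\zeta y$ on $J=(t_0,t_0+\pi)$, where $|\zeta|\le1$. With $H=\sup_J|h|$, \eqref{Z} gives $|Z|+|y|\le N(M+H)$ on $J$. Hence $H\le N\gamma(M+H)$, so that $H\le N\gamma M$. Consequently, on $J$,
\[
Z(t)=e^{i(t-t_0)}Z(t_0)+O(\gamma M),\qquad y=\Re Z+O(\gamma M),
\]
and
\[
\frac{d}{dt}|Z|^2=-\frac{\pi\gamma}2|Z|^2-2\eta\zeta\,\Re Z\,\Im Z+O(\gamma^2M^2).
\]
Integrating, with $\varphi=\arg Z(t_0)$, we obtain
\begin{equation}\label{step}
\begin{aligned}
|Z(t_0+\pi)|^2={}&|Z(t_0)|^2\Big(1-\frac{\pi^2\gamma}2-c\gamma\int_0^\pi\zeta(t_0+s)\sin(2s+2\varphi)\,ds\Big)\\
&+O(\gamma^2M^2).
\end{aligned}
\end{equation}
The integral lies in $[-2,2]$.

Let $c<\pi^2/4$, and let $y$ be a bounded solution of \eqref{entire}, with $h=(1-a)y$. Take $M=\sup|Z|$, which is finite. By \eqref{Z}, $|y|\le2M$ and $|h|\le M$ for small $\gamma$. Taking the supremum over $t_0$ in \eqref{step} gives
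\[
M^2\le\big(1-(\pi^2/2-2c)\gamma+O(\gamma^2)\big)M^2.
\]
So $M=0$, and $y=0$.

Let $c>\pi^2/4$. We construct $a$ step by step so that $y=R_a1_{(0,\pi)}$ is unbounded. Here $y=g*h$ with $h=1_{(0,\pi)}+(1-a)y$. Put $a=1$ on $(0,\pi)$; then $|Z(\pi)|=2+O(\gamma)\ge1$. Suppose that $a$ is defined up to $t_0=n\pi$, and that $|h|\le M:=|Z(t_0)|$ before $t_0$. On the next interval, take $a=1-\eta\zeta$ with $\zeta(t_0+s)=-\operatorname{sign}\sin(2s+2\varphi)$. By \eqref{step},
\[
|Z(t_0+\pi)|^2\ge\big(1+(c-\pi^2/4)\gamma\big)|Z(t_0)|^2
\]
for small $\gamma$. Since $H\le M$, the induction continues. Thus $Z$ is unbounded, and so are $h$ and $y$. By Lemma \ref{equiv}, $\alpha$ is resonant.
\end{proof}

\subsection{Comparison with the circle criterion}

\begin{lemma}\label{strict}
The order $\alpha=\alpha_0(\kappa)$ is nonresonant for $[1-\eta,1+\eta]$.
\end{lemma}

\begin{proof}
Here $\eta=\sin(\pi\alpha/2)$. Suppose that condition (ii) of Lemma \ref{equiv} fails for $p=2$. Take a sequence of coefficients, data, and intervals $(0,T_n)$ showing this, and extend the coefficients by $1$ and the data by $0$. After normalization, we obtain real functions on $\bR$ with
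\[
y_n=g*h_n,\qquad\|y_n\|_{L_2}=1,\qquad|h_n|\le\eta|y_n|+|f_n|,\qquad\|f_n\|_{L_2}\to0.
\]
Let $\Psi(\tau)=(i\tau)^\alpha+1$, so that $\hat h_n=\Psi\hat y_n$. We have $|\Psi|\ge\eta$, with equality only at $\pm\tau_0$, where $\tau_0^\alpha=-\cos(\pi\alpha/2)$. Moreover,
\[
\Psi(\pm\tau_0)=\eta e^{\pm i\beta},\qquad\beta:=\pi(\alpha-1)/2\in(0,\pi/2).
\]
Since $\|h_n\|_{L_2}\le\eta+o(1)$, Plancherel's theorem gives $\int(|\Psi|^2-\eta^2)|\hat y_n|^2\to0$. So both $\hat y_n$ and $\Psi\hat y_n$ tend to zero in $L_2$ outside any neighborhood of $\{\pm\tau_0\}$. With $y_n^\pm=y_n(\cdot\pm\beta/\tau_0)$, it follows that
\begin{equation}\label{two}
h_n-\eta y_n^+\to0,\qquad y_n^++y_n^--2\cos\beta\,y_n\to0\quad\text{in }L_2.
\end{equation}
The first limit implies that $(|y_n^+|-|y_n|)_+\to0$ in $L_2$. The function $|y_n^+|^2-|y_n|^2$ has integral zero, and its positive part tends to zero in $L_1$. Hence $|y_n^+|-|y_n|\to0$ in $L_2$. By translation, the same holds for $y_n^-$.

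If real numbers satisfy $|x^\pm|=|x|$, then $x^++x^-\in\{0,2x,-2x\}$. Therefore, pointwise,
\[
2\min\{\cos\beta,1-\cos\beta\}\,|y_n|\le|y_n^++y_n^--2\cos\beta\,y_n|+\big||y_n^+|-|y_n|\big|+\big||y_n^-|-|y_n|\big|.
\]
With \eqref{two}, this gives $y_n\to0$ in $L_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
Lemma \ref{strict} and Proposition \ref{interval} give $\alpha_0(\kappa)<\alpha^*(\kappa)$. Lemma \ref{near2} and Proposition \ref{interval} give
\[
2-\alpha^*(\kappa)\sim\frac{4\eta}{\pi^2}\sim\frac{2(\kappa-1)}{\pi^2}\quad\text{as }\kappa\to1.
\]
By monotonicity, $\alpha^*(\kappa)<2$ for every $\kappa>1$.

By Lemma \ref{up}, for each $\theta<1/2$ and all large $\kappa$,
\[
\alpha^*(\kappa)-1\le\frac{\log(1/\theta)}{\log(\kappa/C(\theta))}.
\]
Hence $\limsup_{\kappa\to\infty}(\alpha^*(\kappa)-1)\log\kappa\le\log2$. In particular, $\ep:=\alpha^*(\kappa)-1$ tends to zero. The order $\alpha^*(\kappa)$ is resonant, so Lemma \ref{low} gives $\liminf_{\kappa\to\infty}\ep\log\kappa\ge\log2$.
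\end{proof}

\appendix

\section{Auxiliary results}\label{sA}

The first two parts of the next lemma are classical; see \cite{GM97}.

\begin{lemma}\label{kernel}
Let $\alpha\in(1,2)$ and $g=g_\alpha$.

(i) The function $g$ is absolutely continuous on $\bR$, and for $t>0$,
\[
|g(t)|\le N(1+t)^{-1-\alpha},\qquad|g'(t)|\le Nt^{\alpha-2}(1+t)^{-2\alpha}.
\]
The constant is uniform for $\alpha$ bounded away from $2$. The map $\alpha\mapsto g_\alpha$ is continuous in $L_1$.

(ii) With $z_0=e^{i\pi/\alpha}$, we have $g(t)=-\frac2\alpha\Re(z_0e^{z_0t})-g_0(t)$ for $t>0$, where $g_0\ge0$ and $\int_0^\infty g_0=(2-\alpha)/\alpha$.

(iii) Let $\ep=\alpha-1\to0$. Then $g(t)\to e^{-t}$ locally uniformly on $(0,\infty)$, and $g(t)=t^\ep/\Gamma(\alpha)+O(t)$ on $(0,1)$ uniformly in $\ep$. Moreover,
\[
\|g'+g-\ep t^{\ep-1}1_{(0,1)}\|_{L_1}\to0.
\]
\end{lemma}

\begin{proof}
On bounded intervals we use the series
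\begin{equation}\label{ML}
g(t)=\sum_{n\ge1}(-1)^{n-1}\frac{t^{n\alpha-1}}{\Gamma(n\alpha)}.
\end{equation}
For $\alpha\le\bar\alpha<2$, fix $\varphi\in(\pi/2,\pi/\bar\alpha)$. Then $|1+z^\alpha|\ge1/N$ for $|\arg z|\le\varphi$. Laplace inversion along the boundary of this sector gives, for $m=0,1$,
\[
|g^{(m)}(t)|=\frac1{2\pi}\Big|\int e^{zt}z^m\Big(\frac1{1+z^\alpha}-1\Big)dz\Big|\le Nt^{-1-\alpha-m}.
\]
Together with \eqref{ML} and dominated convergence, this proves (i).

Folding the contour onto the negative axis picks up the residues at $z_0$ and $\bar z_0$. This gives the formula in (ii), with
\[
g_0(t)=-\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{r^\alpha e^{-rt}}{r^{2\alpha}+2r^\alpha\cos\pi\alpha+1}\,dr\ge0.
\]
Since $g$ has integral $1$ and the residue term has integral $2/\alpha$, (ii) follows.

The first two assertions of (iii) are immediate from \eqref{ML}. The same series shows that $g'-t^{\ep-1}/\Gamma(\ep)\to-e^{-t}$ boundedly on bounded intervals. Since $\ep\Gamma(\ep)\to1$, the last assertion holds in $L_1(0,R)$ for every $R$. By (i), the norm in $L_1(R,\infty)$ is at most $N/R$ for $R\ge1$, uniformly in $\ep$.
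\end{proof}

\begin{lemma}\label{LP}
With $N=N(d,p,q,K_0)$, we have
\[
\Big\|\Big(\sum_j|\cM h_j|^2\Big)^{1/2}\Big\|_X\le N\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_X.
\]
For $h\in X$,
\[
N^{-1}\|h\|_X\le\Big\|\Big(\sum_j|\Delta_jh|^2\Big)^{1/2}\Big\|_X\le N\|h\|_X,
\]
and $\sum_{|j|\le n}\Delta_jh\to h$ in $X$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For $p=q$, the inequalities follow by Fubini's theorem from the weighted vector-valued maximal inequality \cite{AJ80} and the weighted Littlewood--Paley inequality \cite{Ku80}. The general case follows by extrapolation in the outer variable \cite[Theorem 2.5]{DK18}. The partial sums are bounded pointwise by $NM_xh$, and they converge pointwise to $h$ when $h\in C_c^\infty$. Such functions are dense in $X$, so dominated convergence gives the last assertion.
\end{proof}

\end{document}
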